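\documentclass[oneside,final,11pt]{amsart}

\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\I}{\mathcal I}
\newcommand{\EP}{$c_0$EP}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Fn}{Fn}

\theoremstyle{plain}\newtheorem{teo}{Theorem}[section]
\theoremstyle{plain}\newtheorem{prop}[teo]{Proposition}
\theoremstyle{plain}\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}\newtheorem{defin}[teo]{Definition}
\theoremstyle{remark}\newtheorem{rem}[teo]{Remark}

\title[The $c_0$-extension property and monolithicity]{On the $\mathbf{c_0}$-extension property and monolithic dual balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Correa proved that a Banach space with weak-star monolithic dual ball has the $c_0$-extension property, and left the converse open. We show that the converse is independent of $ZFC$. It fails under the Continuum hypothesis, and it holds for all Banach spaces in a forcing extension that requires no large cardinals. We also settle the problem for $C(K)$ with $K$ scattered. For countable heights, the $c_0$-extension property is equivalent in $ZFC$ to the monolithicity of $K$. At height $\omega_1+1$ this equivalence is independent of $ZFC$.
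\end{abstract}

\maketitle

\begin{section}{Introduction}

A Banach space $X$ has the {\it $c_0$-extension property} (\EP) when, for each closed subspace $Y$ of $X$, all bounded operators $Y\to c_0$ extend to bounded operators $X\to c_0$. If this can always be done with the norm multiplied by at most $\lambda$, we speak of the $\lambda$-\EP. By Sobczyk's theorem \cite{Sobczyk}, separable spaces have the $2$-\EP. Correa and Tausk introduced the property, and established it for weakly compactly generated spaces \cite{CT1} and for $C(K)$ with $K$ a monolithic compact line \cite{CT2}. Here a compact space is called {\it monolithic} if its separable subspaces are metrizable. Correa \cite[Theorem~2.5]{Correa} unified these results: if the dual ball $B_{X^*}$ is monolithic in the weak-star topology, then $X$ has the $2$-\EP.

Whether the converse holds was left open in \cite{Correa}. It was known for $C(K)$ when $K$ is a compact line \cite[Theorem~2.2]{CT2} or a scattered compact space of height at most $\omega+1$ \cite[Theorem~3.15]{Correa}. Plebanek \cite{Plebanek} studied when the dual ball of $C(K)$ is monolithic, but we are not aware of further results on the converse itself.

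Our main result, Theorem~\ref{independent}, says that the converse is independent of $ZFC$. In Theorem~\ref{CHexample} we use the Continuum hypothesis ($CH$) to construct a space that has the $2$-\EP\ under every equivalent norm and whose dual ball is not monolithic. In Theorems~\ref{consistency} and \ref{converse} we obtain a model in which the \EP, the $2$-\EP\ and the monolithicity of the dual ball are equivalent for all Banach spaces. Two earlier ideas enter this second part. One is Todorcevic's use of P-ideals to produce uncountable biorthogonal systems \cite{Todorcevic}. The other, which comes from the study of twisted sums (see \cite{AMP}), is to obstruct an extension by a sequence of functionals that clusters at a prescribed set. The new ingredient is statement (C) of Section~\ref{sec:general}, along with a preservation theorem that makes it compatible with both.

Section~\ref{sec:CK} concerns scattered compact spaces. In Theorem~\ref{countableheight} we extend Correa's characterization, in $ZFC$, from height $\omega+1$ to all countable heights. The height of a nonempty scattered compact space is a successor ordinal, so the next case is $\omega_1+1$. In Theorem~\ref{clubexample} we give a counterexample of exactly this height under Ostaszewski's principle $\clubsuit$. The forcing construction is postponed to Section~\ref{sec:forcing}.

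\end{section}

\begin{section}{General Results}\label{sec:general}

Banach spaces are real, operators are bounded and compact spaces are Hausdorff. We identify $C(K)^*$ with the space $M(K)$ of signed Radon measures on $K$. Topological notions in a dual space refer to the $w^*$-topology. We will use two results from \cite{Correa}:
\begin{itemize}
\item $B_{X^*}$ is monolithic if and only if every operator $X\to\ell_\infty$ has separable range \cite[Proposition~2.4]{Correa};
\item a space containing an isomorphic copy of $\ell_1(\omega_1)$ fails the \EP\ \cite[Corollary~2.9]{Correa}.
\end{itemize}

We begin by isolating what is used in Veech's proof \cite{Veech} of Sobczyk's theorem.

\begin{defin}
A Banach space $X$ has the {\it cluster property} if every bounded sequence $(\phi_n)$ in $X^*$ has cluster points $\psi_0,\psi_1,\ldots$ such that $\phi_n-\psi_n\to0$.
\end{defin}

\begin{lem}\label{cluster}
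If $B_{X^*}$ is monolithic, then $X$ has the cluster property. If $X$ has the cluster property, then it has the $2$-\EP\ under every equivalent norm.
\end{lem}
\begin{proof}
In the first case the closure of $(\phi_n)$ is a compact metric space. Let $\psi_n$ be a cluster point nearest to $\phi_n$. The distance from $\phi_n$ to $\psi_n$ tends to zero, and evaluations are uniformly continuous, so $\phi_n-\psi_n\to0$.

The cluster property does not depend on the equivalent norm. Given $T:Y\to c_0$, let $\phi_n\in X^*$ be norm-preserving extensions of its coordinates. Their cluster points vanish on $Y$ and have norm at most $\Vert T\Vert$. Hence $(\phi_n-\psi_n)$ defines an extension of norm at most $2\Vert T\Vert$.
\end{proof}

Our first example is obtained by adding to $C[0,1]$ functions with a single discontinuity, which oscillate too slowly to be detected by prescribed sequences of measures.

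\begin{lem}\label{bump}
Given $t\in[0,1]$ and countably many null sequences in $M[0,1]$, there is a function $x:[0,1]\to[0,1]$, continuous except at $t$, such that $\liminf_{s\to t}x(s)=0$, $\limsup_{s\to t}x(s)=1$, and $\int x\,d\sigma_n\to0$ for each of the given sequences $(\sigma_n)$.
\end{lem}
\begin{proof}
Rescale the $i$th sequence so that it is bounded by $2^{-i}$. All the terms can then be listed as one null sequence $(\sigma_n)$. Let $T:C[0,1]\to c_0$ be the associated operator. Choose disjoint nondegenerate closed intervals $I_k\subset[0,1]\setminus\{t\}$ converging to $t$, and an interior point $s_k$ of $I_k$ that is not an atom of any $\sigma_n$.

Fix $k$. Take continuous functions $w_j:[0,1]\to[0,1]$ with $w_j(s_k)=1$ and with supports in $I_k$ shrinking to $s_k$. The sequence $(Tw_j)_j$ is bounded and coordinatewise null, so it is weakly null. By Mazur's theorem, some convex combination $u_k$ of the $w_j$ satisfies $\Vert Tu_k\Vert\le2^{-k}$. The function $x=\sum_ku_k$ is as required, since $(\int x\,d\sigma_n)_n=\sum_kTu_k\in c_0$.
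\end{proof}

\begin{teo}\label{CHexample}
Assume $CH$. There is a Banach space $X$ with the cluster property such that $B_{X^*}$ is not monolithic.
\end{teo}
\begin{proof}
Fix distinct points $t_\alpha\in[0,1]$, $\alpha<\omega_1$. We will choose functions $x_\alpha$ by applying Lemma~\ref{bump} at $t_\alpha$. For $\alpha\le\omega_1$, let $X_\alpha$ be the closed span of $C[0,1]\cup\{x_\beta:\beta<\alpha\}$ in the space of bounded Borel functions with the supremum norm. Put $X=X_{\omega_1}$.

If $\alpha\ne\beta$, then $x_\alpha-x_\beta$ is continuous on a punctured neighborhood of $t_\alpha$, and the upper limit of its absolute value at $t_\alpha$ is at least $1/2$. Thus restriction to the rationals is an operator $X\to\ell_\infty$ with nonseparable range, and $B_{X^*}$ is not monolithic.

A functional $\phi\in X_\alpha^*$ is determined by its {\it code} $(\mu,a)$. Here $\mu\in M[0,1]$ represents $\phi|_{C[0,1]}$, while $a(\beta)=\phi(x_\beta)-\int x_\beta\,d\mu$ for $\beta<\alpha$ and $a(\beta)=0$ for $\beta\ge\alpha$. We claim that $a\in\ell_1(\omega_1)$. Given distinct $\beta_1,\ldots,\beta_m<\alpha$, take disjointly supported continuous functions $\chi_i:[0,1]\to[0,1]$ with $\chi_i=1$ near $t_{\beta_i}$. Since $(1-\chi_i)x_{\beta_i}$ is continuous, for suitable signs we have
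\[\sum_i|a(\beta_i)|=(\phi-\mu)\Big(\sum_i\pm\chi_ix_{\beta_i}\Big)\le2\Vert\phi\Vert.\]

By $CH$, we can list all sequences in $M[0,1]\times\ell_1(\omega_1)$ as $(s_\alpha)_{\alpha<\omega_1}$, each one appearing uncountably often. Suppose at stage $\alpha$ that $s_\alpha=(\mu_n,a_n)_n$ is the sequence of codes of a bounded sequence $(\phi_n)$ in $X_\alpha^*$. As $X_\alpha$ is separable, Lemma~\ref{cluster} gives limits of subsequences $\psi_n=\lim_j\phi_{k(n,j)}$ with $\phi_n-\psi_n\to0$. Let $\nu_n$ represent $\psi_n|_{C[0,1]}$, and record the null sequences
\[(\mu_n-\nu_n)_n\qquad\text{and}\qquad(\mu_{k(n,j)}-\nu_n)_j,\quad n\in\omega.\]
For any other $s_\alpha$, record nothing. In both cases, obtain $x_\alpha$ from Lemma~\ref{bump} applied to all sequences recorded at stages $\le\alpha$.

Now let $(\phi_n)$ be bounded in $X^*$, with codes $(\mu_n,a_n)$. Choose $\alpha$ such that $s_\alpha=(\mu_n,a_n)_n$ and all $a_n$ vanish from $\alpha$ on. The restrictions $\phi_n|_{X_\alpha}$ have the same codes, so they were treated at stage $\alpha$. For $\beta\ge\alpha$ we have
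\[\lim_j\phi_{k(n,j)}(x_\beta)=\lim_j\int x_\beta\,d\mu_{k(n,j)}=\int x_\beta\,d\nu_n.\]
Hence $(\phi_{k(n,j)})_j$ converges in $X^*$ to an extension $\tilde\psi_n$ of $\psi_n$. The bounded sequence $(\phi_n-\tilde\psi_n)$ tends to zero on $X_\alpha$. It also tends to zero at $x_\beta$ for $\beta\ge\alpha$, where its values are $\int x_\beta\,d(\mu_n-\nu_n)$. So it is null.
\end{proof}

In the opposite direction, we will derive the converse of Correa's theorem from the following three statements.
\begin{enumerate}
\item[(A)] For every $\sigma$-centered poset and every family of $\omega_1$ dense subsets, there is a filter meeting them all.
\item[(B)] If a family $(x_\xi)_{\xi<\omega_1}$ is linearly dense in a nonseparable Banach space $E$, then there is an uncountable $\Gamma\subset B_{E^*}$ with $\sum_{\phi\in\Gamma}|\phi(x_\xi)|<\infty$ for every $\xi$.
\item[(C)] If $(x_\xi)_{\xi<\omega_1}$ is a family in a Banach space $X$ that contains no copy of $\ell_1(\omega_1)$, then some subset of $\omega_1$ is not a countable union of sets of the form $\{\xi:\phi(x_\xi)\ne0\}$ with $\phi\in X^*$.
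\end{enumerate}

\begin{teo}\label{consistency}
If $ZFC$ is consistent, then so is $ZFC+\mathrm{(A)}+\mathrm{(B)}+\mathrm{(C)}$.
\end{teo}

The proof occupies Section~\ref{sec:forcing}. Both (B) and the following way of using it come from \cite{Todorcevic}.

\begin{lem}\label{biorthogonal}
Assume {\rm(B)} and let $S:X\to\ell_\infty$ be an operator with nonseparable range. There are $x_\xi\in X$ and $\phi_\xi\in B_{\ell_\infty^*}$, $\xi<\omega_1$, such that $\phi_\xi(Sx_\xi)=1$ and $\phi_\xi(Sx_\eta)=0$ for $\eta\ne\xi$.
\end{lem}
\begin{proof}
Take $Z\subset X$ of size $\omega_1$ such that the closed span $E$ of $S[Z]$ is nonseparable, and let $\Gamma\subset B_{E^*}$ be given by (B) for $S[Z]$. Each element of $S[Z]$ is annihilated by all but countably many members of $\Gamma$. So we can recursively choose $\phi_\xi\in\Gamma$ and multiples $y_\xi$ of elements of $Z$ with $\phi_\xi(Sy_\xi)=1$ and $\phi_\xi(Sy_\eta)=0$ for $\eta<\xi$.

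The $\phi_\xi$ are distinct, so there are finite sets $F_\xi\subset\xi$ with $\sum_{\zeta\in\xi\setminus F_\xi}|\phi_\zeta(Sy_\xi)|\le1/2$. By the pressing down lemma, there are $\gamma<\omega_1$ and an uncountable $J\subset\omega_1\setminus\gamma$ such that $F_\xi\subset\gamma$ for $\xi\in J$. We may assume that $(y_\xi)_{\xi\in J}$ is bounded. Define $U:\ell_1(J)\to X$ by $Ue_\xi=y_\xi$. Then $Ra=(\phi_\zeta(SUa))_{\zeta\in J}$ defines an operator on $\ell_1(J)$ at distance at most $1/2$ from the identity. Put $x_\xi=UR^{-1}e_\xi$, extend the $\phi_\xi$ to $\ell_\infty$ preserving their norms, and reindex $J$ by $\omega_1$.
\end{proof}

\begin{teo}\label{converse}
Assume {\rm(A)}, {\rm(B)} and {\rm(C)}. For every Banach space $X$, the following are equivalent:
\begin{enumerate}
\item $B_{X^*}$ is monolithic;
\item $X$ has the cluster property;
\item $X$ has the $2$-\EP;
\item $X$ has the \EP.
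\end{enumerate}
\end{teo}
\begin{proof}
By Lemma~\ref{cluster}, only $(4)\Rightarrow(1)$ needs proof. Suppose that $X$ has the \EP\ and that $S:X\to\ell_\infty$ has nonseparable range. Take $x_\xi$ and $\phi_\xi$ from Lemma~\ref{biorthogonal}, and let $D$ be a countable dense subset of $B_{\ell_\infty^*}$, which exists by Goldstine's theorem.

Fix any nonempty $T\subset\omega_1$. Consider the pairs $(s,F)$, where $s$ is a finite sequence in $D$ and $F$ is a finite subset of $(\omega_1\setminus T)\times\omega$. Let $(s',F')\le(s,F)$ if $s'$ extends $s$, $F'\supset F$, and each new term $g$ satisfies $|g(Sx_\eta)|<2^{-k}$ for all $(\eta,k)\in F$. This poset is $\sigma$-centered. For $\xi\in T$, any condition can be extended by a new term $g$ with $g(Sx_\xi)>1/2$: take $g$ close enough to $\phi_\xi$. Hence (A) provides a sequence $(g_n)$ in $D$ such that
\[\lim_ng_n(Sx_\eta)=0\quad(\eta\notin T),\qquad\limsup_ng_n(Sx_\xi)\ge1/2\quad(\xi\in T).\]

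The sequence $(g_n\circ S)$ defines a $c_0$-valued operator on the closed span $Y$ of $\{x_\eta:\eta\notin T\}$. By the \EP, there is a null sequence $(h_n)$ in $X^*$ such that each $\psi_n=g_n\circ S-h_n$ vanishes on $Y$. For $\xi\in T$ we have $\limsup_n\psi_n(x_\xi)\ge1/2$. Therefore
\[T=\bigcup_n\{\xi:\psi_n(x_\xi)\ne0\}.\]
Since $T$ was arbitrary, (C) implies that $X$ contains $\ell_1(\omega_1)$. This contradicts the \EP.
\end{proof}

Combining Lemma~\ref{cluster} with Theorems~\ref{CHexample}, \ref{consistency} and \ref{converse}, we obtain the main result.

\begin{teo}\label{independent}
The statement ``a Banach space has the \EP\ if and only if its dual ball is $w^*$-monolithic'' is independent of $ZFC$. The same is true with the $2$-\EP\ in place of the \EP.
\end{teo}

\begin{rem}
Our arguments do not decide this statement under the Proper forcing axiom. Nor do they decide whether the \EP\ implies the $2$-\EP\ in $ZFC$.
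\end{rem}

\end{section}

\begin{section}{The \EP\ for $C(K)$ spaces with $K$ scattered}\label{sec:CK}

We write $K^{(\alpha)}$ for the $\alpha$th Cantor--Bendixson derivative of $K$. The {\it height} of a scattered space is the first $\alpha$ with $K^{(\alpha)}=\emptyset$. To treat countable heights we use differences of point masses, as Correa and Tausk did for the double arrow space \cite{CT1}.

\begin{lem}\label{nearest}
Let $\Omega$ be a countably infinite locally compact Hausdorff space. There is a null sequence $(\mu_n)$ of finitely supported measures in $C_0(\Omega)^*$ such that only countably many sets $U\subset\Omega$ satisfy $\mu_n(U)\to0$.
\end{lem}
\begin{proof}
Fix a metric $d$ on the one-point compactification of $\Omega$ and an injective enumeration $\Omega=\{t_n:n\in\omega\}$. For $n\ge1$, let $s_n$ be a point of $\{t_0,\ldots,t_{n-1}\}$ nearest to $t_n$. Total boundedness gives $d(t_n,s_n)\to0$. By uniform continuity, the measures $\mu_n=\delta_{t_n}-\delta_{s_n}$ form a null sequence. If $\mu_n(U)\to0$, then there is $m$ such that $t_n\in U\Leftrightarrow s_n\in U$ for all $n>m$. By induction, $U$ is determined by $m$ and $U\cap\{t_0,\ldots,t_m\}$.
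\end{proof}

\begin{teo}\label{countableheight}
Let $K$ be a scattered compact space of countable height. Then $C(K)$ has the \EP\ if and only if $K$ is monolithic.
\end{teo}
\begin{proof}
Sufficiency is \cite[Corollary~3.3]{Correa}. For necessity, note that the \EP\ passes from $C(K)$ to $C(F)$ for closed $F\subset K$ \cite[Proposition~3.9]{Correa}. It is thus enough to reach a contradiction when $K$ is separable and uncountable and $C(K)$ has the \EP.

As the height is countable, there is a least $\alpha<\omega_1$ such that $\Gamma=K^{(\alpha)}\setminus K^{(\alpha+1)}$ is uncountable. By separability $\alpha\ge1$, so $\Omega=K\setminus K^{(\alpha)}$ is a countably infinite dense open set. Take $(\mu_n)$ from Lemma~\ref{nearest}. Applying the \EP\ to the subspace $C_0(\Omega)$, we find a null sequence $(\nu_n)$ in $M(K)$ such that each $\mu_n-\nu_n$ is concentrated on $K^{(\alpha)}$.

For $t\in\Gamma$, choose a clopen set $U_t$ with $U_t\cap K^{(\alpha)}=\{t\}$. Uncountably many $t\in\Gamma$ are not atoms of any $\mu_n-\nu_n$, and for these
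\[\mu_n(U_t\cap\Omega)=\nu_n(U_t)\to0.\]
The sets $U_t\cap\Omega$ are distinct because $\Omega$ is dense. This contradicts Lemma~\ref{nearest}.
\end{proof}

The principle $\clubsuit$ asserts that there are cofinal sets $C_\alpha\subset\alpha$ of order type $\omega$, one for each limit $\alpha<\omega_1$, such that every uncountable subset of $\omega_1$ contains some $C_\alpha$. It follows from $\diamondsuit$. The next space is a variant of Ostaszewski's \cite{Ostaszewski}; see \cite{CK,LT} for related constructions in Banach space theory. The point here is to combine the guessing with retractions onto the derivatives.

\begin{prop}\label{ostaszewski}
Assume $\clubsuit$. There is a separable scattered compact space $K$ of height $\omega_1+1$, with $K^{(\omega_1)}=\{\infty\}$, such that:
\begin{enumerate}
\item for every $\alpha<\omega_1$, the set $K\setminus K^{(\alpha)}$ is countable and there is a continuous retraction $r_\alpha:K\to K^{(\alpha)}$;
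\item for every closed subspace $Y$ of $C(K)$, either $Y$ or $C(K)/Y$ is separable.
\end{enumerate}
\end{prop}
\begin{proof}
Put $\Omega_\alpha=\alpha\times\omega$ and $\Omega=\Omega_{\omega_1}$, and call $\{\alpha\}\times\omega$ the {\it level} $\alpha$. Partition $\omega$ into infinite sets $N_k$, $k\in\omega$. List the finitely supported rational measures on $\Omega$ as $(m_\eta)_{\eta<\omega_1}$, each one uncountably often.

We recursively define locally compact zero-dimensional Hausdorff topologies on the sets $\Omega_\alpha$, so that each is an open subspace of the later ones. At limits we take unions. The space $\Omega_1$ is discrete, and $U_{0,k}=\{(0,k)\}$. For $\alpha\ge1$ we will choose nonempty pairwise disjoint compact open sets $V_n\subset\Omega_\alpha$ and put
\[U_{\alpha,k}=\{(\alpha,k)\}\cup\bigcup_{n\in N_k}V_n.\]
The basic neighborhoods of $(\alpha,k)$ are obtained by removing finitely many $V_n$ from $U_{\alpha,k}$. For $V\subset\Omega$, let
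\[\sigma_\gamma(V)=(V\setminus\Omega_\gamma)\cup\bigcup\{U_{\gamma,k}:(\gamma,k)\in V\}.\]
Call $V$ {\it $\gamma$-saturated} if $\sigma_\gamma(V)=V$, that is, if $V\cap\Omega_{\gamma+1}$ is a union of sets $U_{\gamma,k}$. At stage $\alpha$ we require:
\begin{enumerate}
\item[(i)] every compact subset of $\Omega_\alpha$ meets only finitely many $V_n$;
\item[(ii)] for each $\gamma<\alpha$, all but finitely many $V_n$ are $\gamma$-saturated.
\end{enumerate}
By (i), the space $\Omega_{\alpha+1}$ is Hausdorff, and the $U_{\alpha,k}$ are disjoint compact open sets. The requirements have three consequences, at every stage of the construction.
\begin{enumerate}
\item[(a)] For $\gamma<\alpha$, all but finitely many $U_{\alpha,k}$ are $\gamma$-saturated, and each $(\alpha,k)$ has a base of $\gamma$-saturated compact open neighborhoods. This is immediate from (ii).
\item[(b)] If $V$ is compact and open, so is $\sigma_\gamma(V)$. Indeed, by (a), the compact set $V\setminus\Omega_\gamma$ is covered by finitely many $\gamma$-saturated compact open sets $W$ with $W\setminus\Omega_\gamma\subset V$. Their union is $\sigma_\gamma(V)$.
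\item[(c)] Level $\gamma$ is dense in the complement of $\Omega_\gamma$. Indeed, for $\alpha>\gamma$, every neighborhood of $(\alpha,k)$ contains a $\gamma$-saturated $V_n$. This open set meets $\Omega_\alpha\setminus\Omega_\gamma$, so induction on $\alpha$ applies.
\end{enumerate}

If $\alpha=\gamma+1$, take $V_n=U_{\gamma,n}$. Then (i) follows from (i) at stage $\gamma$, and (ii) follows from (a).

Let $\alpha$ be a limit ordinal. An {\it $\alpha$-sequence} is a sequence $(\nu_j)$ of finitely supported measures on $\Omega_\alpha$, with nonzero positive parts, such that each $\Omega_\gamma$, $\gamma<\alpha$, meets only finitely many of the supports. If $(m_\eta)_{\eta\in C_\alpha}$, in increasing order of $\eta$, is an $\alpha$-sequence, call it $(\nu_j)$. Otherwise let $(\nu_j)$ be any $\alpha$-sequence. Write $\alpha=\{\zeta_n:n\in\omega\}$, and write $\Omega_\alpha$ as an increasing union of compact open sets $W_n$.

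We choose $V_n$ and $j_n$ recursively. Let $W$ be the union of $W_n$ and of the sets $V_i\cup\supp\nu_{j_i}$, $i<n$. Take $\gamma<\alpha$ above $\zeta_0,\ldots,\zeta_n$ with $W\subset\Omega_\gamma$. Take $j_n$ above the earlier indices such that $\supp\nu_{j_n}$ misses $\Omega_{\gamma+1}$. Let $V\subset\Omega_\alpha$ be a compact open set that contains the positive atoms of $\nu_{j_n}$ and none of its negative atoms. By (i) and (a) at stage $\gamma$, only finitely many $U_{\gamma,k}$ meet $W$ or fail to be $\zeta_i$-saturated for some $i\le n$. Remove these from $\sigma_\gamma(V)$ and call the result $V_n$.

The set $V_n$ is compact and open, misses $W$, is $\zeta_i$-saturated for $i\le n$, and agrees with $V$ outside $\Omega_{\gamma+1}$. Thus (i) and (ii) hold. Moreover $V_i$ misses $\supp\nu_{j_n}$ for $i\ne n$, so
\begin{equation}\label{capture}
\nu_{j_n}(U_{\alpha,k})=\Vert\nu_{j_n}^+\Vert\ \text{ if }n\in N_k,\qquad\nu_{j_n}(U_{\alpha,k})=0\ \text{ otherwise}.
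\end{equation}

Let $K=\Omega\cup\{\infty\}$ be the one-point compactification. By (c), $K$ is separable and $K^{(\alpha)}=K\setminus\Omega_\alpha$ for $\alpha\le\omega_1$. Let $r_\alpha$ fix $K^{(\alpha)}$, send $U_{\alpha,k}$ to $(\alpha,k)$, and send the remaining points to $\infty$. For compact open $V\subset\Omega$ we have $r_\alpha^{-1}[V\setminus\Omega_\alpha]=\sigma_\alpha(V)$. So $r_\alpha$ is continuous by (b), which proves (1).

To prove (2), suppose that $C(K)/Y$ is nonseparable. For each $\xi<\omega_1$, the annihilator of $Y+C_0(\Omega_\xi)$ is infinite-dimensional. Hence it contains a measure $\mu_\xi$ concentrated on $\Omega\setminus\Omega_\xi$ with $\Vert\mu_\xi\Vert=1$ and $\Vert\mu_\xi^+\Vert\ge1/2$. Measures on a scattered compact space are purely atomic. We can therefore choose an increasing sequence $(\xi_i)_{i<\omega_1}$ and ordinals $\eta_i$ such that
\[\xi_i\le\eta_i<\xi_{i+1},\qquad\supp m_{\eta_i}\subset\Omega_{\xi_{i+1}}\setminus\Omega_{\xi_i},\qquad\Vert m_{\eta_i}-\mu_{\xi_i}\Vert\le1/8.\]
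By $\clubsuit$, some $C_\alpha$ has the form $\{\eta_{i_0}<\eta_{i_1}<\cdots\}$. Then $\xi_{i_j}$ increases to $\alpha$, and $\nu_j=m_{\eta_{i_j}}$ is the $\alpha$-sequence used at stage $\alpha$. Note that $\Vert\nu_j^+\Vert\ge3/8$.

Let $f\in Y$ with $f(\infty)=0$, and let $c$ be the maximum of $|f|$ on $K^{(\alpha)}$. By compactness, the maxima of $|f|$ on $K\setminus\Omega_{\xi_{i_j}}$ decrease to $c$. As the $\mu_\xi$ annihilate $f$, we get $\limsup_j|\nu_j(f)|\le c/8$. On the other hand, $f-f\circ r_\alpha\in C_0(\Omega_\alpha)$, so $\nu_j(f-f\circ r_\alpha)\to0$. By \eqref{capture},
\[\nu_{j_n}(f\circ r_\alpha)=\Vert\nu_{j_n}^+\Vert\,f(\alpha,k)\qquad(n\in N_k).\]
Thus $|f(\alpha,k)|\le c/3$ for every $k$, and (c) gives $c=0$. So $\{f\in Y:f(\infty)=0\}$ is contained in $C_0(\Omega_\alpha)$, and $Y$ is separable.
\end{proof}

\begin{teo}\label{clubexample}
Assume $\clubsuit$. There is a scattered compact space $K$ of height $\omega_1+1$ that is not monolithic and such that $C(K)$ has the \EP.
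\end{teo}
\begin{proof}
The space $K$ of Proposition~\ref{ostaszewski} is separable and nonmetrizable. Let $T:Y\to c_0$ be an operator on a closed subspace of $C(K)$. If $C(K)/Y$ is separable, then $T$ extends by \cite[Proposition~2.2(a)]{CT1}. Otherwise $Y$ is separable. Each continuous function is constant on some $K^{(\alpha)}$ with $\alpha<\omega_1$, so $Y$ lies in one of the separable spaces $Z=C_0(K\setminus K^{(\alpha)})\oplus\R1$. Extend $T$ to $Z$ by Sobczyk's theorem, and compose with the projection $f\mapsto f-f\circ r_\alpha+f(\infty)1$ of $C(K)$ onto $Z$.
\end{proof}

Since $K$ embeds in $B_{M(K)}$, Theorems~\ref{consistency}, \ref{converse} and \ref{clubexample} and \cite[Corollary~3.3]{Correa} give the following.

\begin{teo}
The statement ``for scattered compact $K$, the space $C(K)$ has the \EP\ if and only if $K$ is monolithic'' is independent of $ZFC$. So is its restriction to spaces of height $\omega_1+1$.
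\end{teo}

\end{section}

\begin{section}{The consistency of (A), (B) and (C)}\label{sec:forcing}

We refer to \cite{Abraham,Shelah} for proper forcing. Statements (A) and (B) will be forced by $\sigma$-centered posets and by P-ideal posets, and the sets required in (C) will be Cohen generic. The main task is to show that the rest of the iteration does not spoil those sets.

Let $Q=[-1,1]^{\omega_1}$. A {\it box} is a subset of $Q$ defined by finitely many inequalities $v(\xi)<r$ or $v(\xi)>r$ with $r$ rational. A {\it closed box} is defined likewise with nonstrict inequalities. Whether finitely many boxes cover a closed box is absolute. A closed set $K\subset Q$ is always presented by a family of boxes whose union is $Q\setminus K$, and the same family defines $K$ in any other model.

We call $K$ {\it wild} if there are reals $r<r'$ and coordinates $(\beta_\xi)_{\xi<\omega_1}$ such that, for all disjoint finite $F,F'\subset\omega_1$, some $v\in K$ satisfies
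\[v(\beta_\xi)<r\quad(\xi\in F),\qquad v(\beta_\xi)>r'\quad(\xi\in F').\]
A wild set stays wild in extensions that preserve $\omega_1$. In what follows, $K$ is nonempty, and $N$ denotes a countable elementary submodel of some $H(\theta)$ with $\theta$ large.

\begin{defin}
Let $K\in N$ and $\beta<\omega_1$. We say that $N$ is {\it good} for $K$ and $\beta$ if either $K$ is wild or $v(\beta)\le0$ for all $v\in K\cap N$. A proper poset $\QQ$ is {\it tame} if, whenever $N$ contains $\QQ$ and is good for $K$ and $\beta$, every $p\in\QQ\cap N$ has an $(N,\QQ)$-generic extension forcing that $N[\dot G]$ is good for $K$ and $\beta$.
\end{defin}

Let $\dot w$ be a $\QQ$-name for a point of $K$, and let $\Pi\subset\QQ$ be nonempty and centered. Define the closed set
\[L(\Pi,\dot w)=Q\setminus\bigcup\{U:U\text{ is a box and some }p\in\Pi\text{ forces }\dot w\notin U\}.\]
It is contained in $K$. By compactness:
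\begin{enumerate}
\item[($*$)] if a closed box $R$ misses $L(\Pi,\dot w)$, there is a finite $\Pi_0\subset\Pi$ all of whose common extensions force $\dot w\notin R$.
\end{enumerate}
In particular, $L(\Pi,\dot w)\ne\emptyset$. The next lemma is the key step. Its proof adapts Shapirovski\u\i's construction of independent families \cite{Shapirovskii}.

\begin{lem}\label{key}
Suppose that $K$ is not wild and that $K,\QQ,\Pi,\dot w\in N$. Put $L=L(\Pi,\dot w)$. Assume that each box in $N$ that meets $L$ contains some $v\in L$ with $v(\beta)\le0$; this holds if $N$ is good for $K$ and $\beta$. Then for each rational $\varepsilon>0$ there are a box $U\in N$ meeting $L$ and a finite $\Pi_0\subset\Pi$ whose common extensions force
\[\dot w\in U\ \Rightarrow\ \dot w(\beta)<\varepsilon.\]
If $\Pi=\{p\}$, then some $p'\le p$ in $N$ forces $\dot w(\beta)<\varepsilon$.
\end{lem}
\begin{proof}
If $N$ is good, the assumption holds because a box in $N$ that meets $L$ contains a point of $L\cap N$.

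By ($*$), it suffices to find a box $U\in N$ meeting $L$ such that $v(\beta)<\varepsilon$ on $\overline U\cap L$. Suppose there is none. Every box in $N$ that meets $L$ contains the closure of another such box, so it contains some $v\in L$ with $v(\beta)\ge\varepsilon$.

Say that $\gamma$ {\it splits} $U$ if $U\cap L$ meets both $\{v:v(\gamma)<\varepsilon/3\}$ and $\{v:v(\gamma)>2\varepsilon/3\}$. If $\mathcal U\in N$ is a countable family of boxes meeting $L$, then $\mathcal U\subset N$, so $\beta$ splits all its members. By elementarity, every countable family of boxes meeting $L$ is split by a single coordinate. For $\xi<\omega_1$, choose recursively $\beta_\xi$ splitting all boxes that meet $L$ and depend only on $\{\beta_\eta:\eta<\xi\}$. Induction on $|F\cup F'|$ shows that these coordinates witness that $K$ is wild, a contradiction.

Finally, let $\Pi=\{p\}$. As $U$ meets $L$, some $p'\le p$ forces $\dot w\in U$, and $p'$ can be found in $N$.
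\end{proof}

For $T\subset\omega_1$, put $K_T=\{v\in K:v(\xi)=0\text{ for all }\xi\notin T\}$. As usual, $\Fn(\omega_1,2)$ is the poset of finite partial functions from $\omega_1$ to $2$.

\begin{lem}\label{cohen}
Suppose that $0\in K=-K$ and that $K$ is not wild. If $T\subset\omega_1$ is the generic set added by $\Fn(\omega_1,2)$, then in the extension every point of $K_T$ has countable support.
\end{lem}
\begin{proof}
Let $\dot w$ be a name for a point of $K_T$, let $K,\dot w\in N$, and let $\beta\in\omega_1\setminus N$. By symmetry, it suffices to show that no condition $p$ forces $\dot w(\beta)>\varepsilon$ for a rational $\varepsilon>0$. Given $p$, put $p_0=p\cap N$ and $L=L(\{p_0\},\dot w)$.

Let $U\in N$ be a box meeting $L$. Choose in $N$ a box $U'$ meeting $L$ with $\overline{U'}\subset U$, and a condition $q\le p_0$ forcing $\dot w\in U'$. Then $q\cup\{(\beta,0)\}$ forces $\dot w$ into the closed box $\overline{U'}\cap\{v:v(\beta)\le0\}$. By ($*$), this closed box meets $L$. So Lemma~\ref{key} applies and gives $p'\le p_0$ in $N$ forcing $\dot w(\beta)<\varepsilon$. Since $p'$ is compatible with $p$, we are done.
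\end{proof}

\begin{lem}\label{centered}
Every $\sigma$-centered poset is tame.
\end{lem}
\begin{proof}
All conditions are $N$-generic, so we may assume that $K$ is not wild. Let $N$ be good, and let $(\Pi_n)\in N$ be a cover of the poset by centered sets. Suppose that $\dot w\in N$ is a name for a point of $K$ and that $p\in\Pi_n$ forces $\dot w(\beta)>\varepsilon$, with $\varepsilon>0$ rational. Then $v(\beta)\ge\varepsilon$ for all $v\in L(\Pi_n,\dot w)$. This nonempty subset of $K$ belongs to $N$, so it has a point in $N$. This contradicts goodness.
\end{proof}

Let $\I$ be an ideal of countable subsets of $\omega_1$ that contains the finite sets. It is a {\it P-ideal} if each of its countable subfamilies has an upper bound in $\I$ for $\subset^*$, the inclusion modulo finite sets. A set is {\it orthogonal} to $\I$ if it has no infinite subset in $\I$.

To control chain conditions we use Shelah's $\omega_2$-p.i.c. \cite[Chapter~VIII, \S2]{Shelah}. The following is sufficient for a poset $\QQ$ to have it. Whenever $h:N\to N'$ is an isomorphism of countable elementary submodels with $h(\QQ)=\QQ$, and $p\in\QQ\cap N$, some $q\le p,h(p)$ is generic for both models and forces $r\in\dot G\Leftrightarrow h(r)\in\dot G$ for all $r\in\QQ\cap N$.

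The poset in the next lemma and the argument for its properness are due to Abraham and Todorcevic \cite{AT}. We go through the argument because tameness has to be built into it.

\begin{lem}\label{pideal}
Let $\I$ be a P-ideal such that $\omega_1$ is not a countable union of sets orthogonal to $\I$. There is a tame poset with the $\omega_2$-p.i.c., of size at most $2^{\mathfrak c}$, that adds an uncountable set all of whose countable subsets are contained in members of $\I$.
\end{lem}
\begin{proof}
Call $H\subset\I$ {\it cofinal} if it is cofinal for $\subset^*$, and write $H[b]=\{a\in H:b\subset a\}$. If a countable union is cofinal, so is one of its terms. Consequently:
\begin{enumerate}
\item[($\dagger$)] if $H$ is cofinal and $b\in\I$, then $H[b']$ is cofinal for some cofinite $b'\subset b$.
\end{enumerate}
A condition is a pair $p=(s_p,\mathcal H_p)$, where $s_p\in\I$ and $\mathcal H_p$ is a countable family of cofinal sets. Let $q\le p$ if $s_p$ is an initial segment of $s_q$ and, for each $H\in\mathcal H_p$, the set $H[s_q\setminus s_p]$ includes a member of $\mathcal H_q$. For cofinal $H$, write $p+H=(s_p,\mathcal H_p\cup\{H\})$.

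By ($\dagger$), the set of those $\xi$ for which $H[\{\xi\}]$ is not cofinal is orthogonal to $\I$. So for each $p$ there are arbitrarily large $\xi$ such that $(s_p\cup\{\xi\},\{H[\{\xi\}]:H\in\mathcal H_p\})$ is a condition below $p$. Thus $\bigcup_{p\in G}s_p$ is unbounded, and each of its bounded subsets lies in some $s_p$. It is the required set, once we know that the poset is proper.

Fix $N$ containing the poset, and $z\in\I$ with $a\subset^*z$ for all $a\in\I\cap N$.

\smallskip\noindent{\it Claim.} Let $p,D\in N$, where $D$ is a set of conditions, and suppose that every $p+H$ has an extension in $D$. Then for each cofinite $z'\subset z$ there is $p'\le p$ in $D\cap N$ with $s_{p'}\setminus s_p\subset z'$.

\smallskip
Let $H$ be the set of $a\in\I$ for which no $p'\le p$ in $D$ satisfies $s_{p'}\setminus s_p\subset a$. If $H$ were cofinal, $p+H$ would have no extension in $D$. Since $H\in N$, some $b\in\I\cap N$ is therefore not almost contained in any member of $H$. The set $b\cap z'$ is cofinite in $b$, so it belongs to $N\setminus H$. The claim follows by elementarity.

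\smallskip
Given $p_0\in N$, we build a decreasing sequence of conditions $p_n=(s_n,\mathcal H_n)$ in $N$, and decreasing cofinite sets $z_n\subset z$, with $s_{n+1}\setminus s_n\subset z_n$. Then $s=\bigcup_ns_n$ belongs to $\I$. At step $n$, before choosing $p_{n+1}$, we may {\it protect} finitely many cofinal sets $H$, which need not belong to $N$. This means that we use ($\dagger$) to choose $z_n$ with $H[z_n]$ cofinal. It guarantees that $H[s\setminus s_n]$ is cofinal.

By bookkeeping, for each $m$ and each $H\in\mathcal H_m$ we protect $H[s_n\setminus s_m]$ at some step $n\ge m$. Then
\[q=\big(s,\{H[s\setminus s_n]:n\in\omega,\ H\text{ is protected at step }n\}\big)\]
is a condition below all $p_n$, and $q\le p_n+H$ whenever $H$ is protected at step $n$. At even steps we use the Claim to meet, one by one, the dense sets in $N$. So $q$ is $N$-generic and the poset is proper.

For tameness, we may assume that $K$ is not wild and that $N$ is good. At odd steps we treat, one by one, the pairs $(\dot w,\varepsilon)$, where $\dot w\in N$ names a point of $K$ and $\varepsilon>0$ is rational. The set $\Pi=\{p_n+H:H\text{ cofinal}\}$ is centered and belongs to $N$. Let $U$ and $\Pi_0=\{p_n+H_1,\ldots,p_n+H_k\}$ be given by Lemma~\ref{key}, and protect $H_1,\ldots,H_k$. Since $U$ meets $L(\Pi,\dot w)$, every $p_n+H$ has an extension forcing $\dot w\in U$. By the Claim we can choose $p_{n+1}$ forcing $\dot w\in U$. Then $q$ forces $\dot w(\beta)<\varepsilon$. Hence $q$ forces that $N[\dot G]$ is good.

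Finally, an isomorphism $h:N\to N'$ that fixes the poset fixes $\I$ and each member of $\I\cap N$. So the conditions $h(p_n)=(s_n,h(\mathcal H_n))$ also decrease. Include the members of the families $h(\mathcal H_m)$ in the bookkeeping. Then $q$ lies below both $(p_n)$ and $(h(p_n))$. These sequences generate generic filters over $N$ and $N'$ that correspond under $h$. This gives the $\omega_2$-p.i.c.
\end{proof}

The proof of the next lemma follows the pattern used for the preservation of Suslin trees \cite{AS}, with Lemma~\ref{key} at limit stages.

\begin{lem}\label{iteration}
A countable support iteration $(\PP_\alpha,\dot\QQ_\alpha)$ of tame posets is tame.
\end{lem}
\begin{proof}
The iteration is proper by Shelah's theorem. Let $N$ contain it and be good for $K$ and $\beta$. Call $q\in\PP_\alpha$ {\it good} if it is $(N,\PP_\alpha)$-generic and forces that $N[\dot G_\alpha]$ is good. We prove the following version of the properness extension lemma \cite{Abraham} by induction on $\gamma\in N$; the case $\alpha=0$ gives the result.
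\begin{quote}
Let $\alpha\in\gamma\cap N$, let $q\in\PP_\alpha$ be good, and let $\dot p$ be a $\PP_\alpha$-name such that $q$ forces $\dot p\in\PP_\gamma\cap N$ and $\dot p|\alpha\in\dot G_\alpha$. Then there is a good $q'\in\PP_\gamma$ with $q'|\alpha=q$ that forces $\dot p\in\dot G_\gamma$.
\end{quote}
If $\gamma=\delta+1$, extend $q$ to $\PP_\delta$ by the induction hypothesis, and then apply the tameness of $\QQ_\delta$ to $N[G_\delta]$.

Let $\gamma$ be a limit ordinal. Take $\alpha=\alpha_0<\alpha_1<\cdots$ in $N$, cofinal in $\gamma\cap N$. List the dense subsets of $\PP_\gamma$ in $N$ as $(D_n)$. List as $(\dot w_n,\varepsilon_n)$ the pairs formed by a $\PP_\gamma$-name in $N$ for a point of $K$ and a positive rational. Starting with $q_0=q$ and $\dot p_0=\dot p$, we define good $q_n\in\PP_{\alpha_n}$ and $\PP_{\alpha_n}$-names $\dot p_n$ such that $q_n$ forces $\dot p_n\in\PP_\gamma\cap N$ and $\dot p_n|\alpha_n\in\dot G_{\alpha_n}$.

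Work in an extension by $G_{\alpha_n}\ni q_n$, with the quotient poset $\{r\in\PP_\gamma:r|\alpha_n\in G_{\alpha_n}\}$. The model $N[G_{\alpha_n}]$ is good, and it contains the same elements of $\PP_\gamma$ as $N$. Choose $p_{n+1}\le p_n$ in the quotient with $p_{n+1}\in D_n\cap N$. If $K$ is not wild in this extension, Lemma~\ref{key} lets us also require that $p_{n+1}$ force $\dot w_n(\beta)<\varepsilon_n$ in the quotient. Let $\dot p_{n+1}$ name this choice. The induction hypothesis gives a good $q_{n+1}\in\PP_{\alpha_{n+1}}$ with $q_{n+1}|\alpha_n=q_n$ that forces $\dot p_{n+1}|\alpha_{n+1}\in\dot G_{\alpha_{n+1}}$.

As in the properness extension lemma, $q'=\bigcup_nq_n$ forces $\dot p_n\in\dot G_\gamma$ for all $n$, and so it is $N$-generic. Let $q'\in G_\gamma$. If $K$ is wild in some $V[G_{\alpha_n}]$, it is wild in $V[G_\gamma]$. Otherwise $w_n(\beta)<\varepsilon_n$ for all $n$. In both cases $N[G_\gamma]$ is good.
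\end{proof}

\begin{proof}[Proof of Theorem~\ref{consistency}]
Start from a model of $GCH$. We use the following standard facts about a countable support iteration of length $\omega_2$ of proper posets with the $\omega_2$-p.i.c. and of size at most $\omega_2$; see \cite[Chapters~III and VIII]{Shelah} and \cite{Abraham}. Write $V_\alpha$ for the model at stage $\alpha$.
\begin{itemize}
\item The iteration is proper and has the $\omega_2$-chain condition. Every subset of $\omega_1$ in $V_{\omega_2}$ belongs to some $V_\alpha$ with $\alpha<\omega_2$.
\item For $\alpha<\omega_2$, the model $V_\alpha$ satisfies $CH$ and $2^{\omega_1}=\omega_2$.
\item If $\alpha$ has cofinality $\omega_1$, every real of $V_\alpha$ appears at an earlier stage.
\item Over $V_\alpha$, the remainder of the iteration is equivalent to a countable support iteration of the remaining posets.
\end{itemize}
Also, proper posets of size $\omega_1$ have the $\omega_2$-p.i.c.

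For each limit $\lambda<\omega_2$, at stages $\lambda+1,\ldots,\lambda+4$ we force respectively with Mathias forcing relative to a nonprincipal ultrafilter, Hechler forcing, $\Fn(\omega_1,2)$, and a $\sigma$-centered poset of size at most $\omega_1$ given by bookkeeping. All of these are $\sigma$-centered and have size at most $\omega_1$. The usual bookkeeping argument yields (A) in $V_{\omega_2}$.

Call $(v_\xi)_{\xi<\omega_1}$ {\it triangular} if $v_\xi\in Q\setminus\{0\}$ and $v_\xi(\eta)=0$ for $\eta<\xi$. At each stage $\alpha$ of cofinality $\omega_1$ we treat a triangular sequence from an earlier model, as described below, in such a way that every triangular sequence of $V_{\omega_2}$ is eventually treated. The other stages are trivial.

\smallskip\noindent{\it The poset at stage $\alpha$.} Work in $V_\alpha$. Let $W$ be the smallest subset of $Q$ that contains all $v_\xi$ and is closed under $(u,v)\mapsto(u-v)/2$ and under limits of convergent sequences. Each point of $W$ is obtained from the $v_\xi$ by a countable well-founded tree of these operations. Such a tree is coded by a real, and its value is absolute. Hence $|W|=\omega_1$, and every sequence in $W$ belongs to some $V_\gamma$ with $\gamma<\alpha$.

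Let $\I$ be the ideal of countable sets $a\subset W\setminus\{0\}$ such that $\sum_{v\in a}|v(\xi)|<\infty$ for every $\xi$. For $A\subset W$, let $A'$ be the set of limits of convergent sequences from $A$. Then:
\begin{enumerate}
\item every sequence in $W$ has a convergent subsequence;
\item $A'$ is sequentially closed;
\item $\I$ is a P-ideal;
\item if $A\subset W\setminus\{0\}$ is orthogonal to $\I$, then $0\notin A'$.
\end{enumerate}
Indeed, a sequence from $V_\gamma$ converges along any later Mathias real, which gives (1). For the other items, take $V_\gamma$ containing the countable data involved, and a strictly increasing $h\in\omega^\omega$ that eventually dominates every function in $V_\gamma\cap\omega^\omega$. At each coordinate, the relevant rates of convergence are functions in $V_\gamma$. So if $u_{k,j}\to u_k$ for each $k$ and $u_k\to u$, then $u_{k,h(k)}\to u$, which gives (2). If $a_k\in\I$ are enumerated and we delete the first $h(k)$ terms of $a_k$, the union of the remainders is in $\I$, which gives (3). If $u_j\to0$ and $u_j\ne0$, then $\{u_{h(k)}:k\in\omega\}$ is an infinite member of $\I$, which gives (4).

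We claim that $W\setminus\{0\}$ is not a countable union of sets $A_n$ orthogonal to $\I$. The argument is modelled on Chaber's proof that countably compact spaces with a $G_\delta$ diagonal are compact \cite{Chaber}. Suppose otherwise. The sets $B_n=A_n'$ are sequentially closed and their union is $W\setminus\{0\}$.

Call $Z\subset W$ {\it large} if, for each $\xi<\omega_1$, it contains a nonzero point that vanishes below $\xi$. The sets that are not large form a $\sigma$-ideal containing the singletons. So some $B_m$ is large. Let $\mathcal Z$ be the family of large sequentially closed subsets of $B_m$. By (1), and because $0\notin B_m$, the family $\mathcal Z$ is closed under intersections of decreasing sequences.

Given $n$ and $Z\in\mathcal Z$, there is $Z^*\in\mathcal Z$ with $Z^*\subset Z$ such that $Z^*\cap(u+2B_n)$ is not large for any $u\in Z^*$. If not, starting with $Z_0=Z$, we could choose $u_k\in Z_k$ with $Z_{k+1}=Z_k\cap(u_k+2B_n)\in\mathcal Z$. Then $(u_l-u_k)/2\in B_n$ for $k<l$, and a convergent subsequence of $(u_k)$ would give $0\in B_n$.

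Apply this successively for all $n$ and intersect. We get $Z\in\mathcal Z$ such that $Z\cap(u+2B_n)$ is not large for any $u\in Z$ and any $n$. But for fixed $u\in Z$ these sets cover $Z\setminus\{u\}$. This contradiction proves the claim.

We can thus identify $W\setminus\{0\}$ with $\omega_1$ and force at stage $\alpha$ with the poset of Lemma~\ref{pideal}. It adds an uncountable $\Gamma\subset W$ with $\sum_{v\in\Gamma}|v(\xi)|<\infty$ for all $\xi$, since a divergent sum would have a divergent countable subsum. This completes the definition of the iteration. All its iterands are tame, by Lemmas~\ref{centered} and \ref{pideal}.

\smallskip\noindent{\it Verification of {\rm(B)} and {\rm(C)}.} Work in $V_{\omega_2}$. In both statements we may rescale the vectors so that $\Vert x_\xi\Vert\le1$. Let $E$ be their closed span, and consider the compact absolutely convex set
\[K=\{(\phi(x_\xi))_{\xi<\omega_1}:\phi\in B_{E^*}\}\subset Q.\]
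If $E$ is nonseparable, the Hahn--Banach theorem gives a triangular sequence in $K$. It was treated at some stage, and the corresponding sets satisfy $\Gamma\subset W\subset K$. This proves (B).

Now suppose that $E$ contains no copy of $\ell_1(\omega_1)$. Then $K$ is not wild, by Rosenthal's argument \cite{Rosenthal}. Indeed, if $r<r'$ and $(\beta_\xi)$ witnessed wildness, then testing a finite sum against two points of $K$ with opposite patterns would give
\[\Big\Vert\sum a_\xi x_{\beta_\xi}\Big\Vert\ge\frac{r'-r}{2}\sum|a_\xi|.\]
Choose a stage $\gamma$ at which we force with $\Fn(\omega_1,2)$ and such that $V_\gamma$ contains a presentation of $K$. Let $T$ be the uncountable set added at this stage. As $K$ is not wild in $V_\gamma$, Lemma~\ref{cohen} shows that in $V_{\gamma+1}$ all points of $K_T$ have countable support.

Work in $V_{\gamma+1}$. Let $p$ be a condition in the remainder of the iteration, and let $\dot w_n$, $n\in\omega$, be names for points of $K_T$. Take $N$ containing all these objects, and $\beta\in T\setminus N$. The support of each point of $K_T\cap N$ is a subset of $N$, so $N$ is good for $K_T$ and $\beta$. By Lemma~\ref{iteration} and the symmetry of $K_T$, some $q\le p$ forces that either $K_T$ is wild or $\dot w_n(\beta)=0$ for all $n$.

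In $V_{\omega_2}$ the set $K_T\subset K$ is not wild. By density, $T$ is therefore not covered by the supports of countably many points of $K_T$. If a functional $\phi$ satisfies $\{\xi:\phi(x_\xi)\ne0\}\subset T$, then a nonzero multiple of $(\phi(x_\xi))_\xi$ belongs to $K_T$. Hence $T$ witnesses (C).
\end{proof}

\end{section}

\end{document}
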